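\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\ta}{\theta}
\newcommand{\vho}{\varrho}
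\newcommand{\vps}{\varepsilon}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Large solutions with soft potential in bounded domains]{Relaxation of large solutions of the Boltzmann equation with soft potential in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For soft potentials the collision frequency vanishes at large velocities, so collisions alone cannot produce exponential relaxation. We determine when a wall can. We consider the cutoff Boltzmann equation with $-3<\vho<0$ in an arbitrary bounded Lipschitz domain, under the Maxwell boundary condition with an arbitrary measurable accommodation coefficient. Among solutions of any size whose optical depth per unit time is bounded, the relative entropy decays exponentially if and only if almost every billiard trajectory collects a fixed amount of accommodation within a fixed length. No regularity or lower bound is assumed, and the data need only have finite relative entropy. For every wall, including the specular one, solutions bounded by $Ae^{-a|v|^\ta}$ relax at the rate $\exp(-\la t^{\ta/(\ta-\vho)})$. This exponent is attained when a set of trajectories of positive measure avoids the accommodating part of the wall. The nonlinear decay theorems are conditional on the stated a priori bounds. As an unconditional consequence, we characterize the walls for which the linearized equation is exponentially stable.
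\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and background}
A rarefied gas in a vessel is driven to equilibrium both by collisions and by the wall. We study the combined effect of the two for the Boltzmann equation
\begin{equation}\label{be}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F(0)=F_0,\qquad (x,v)\in\Om\times\R^3,
\end{equation}
with the Maxwell boundary condition: for $x\in\pa\Om$ and $n(x)\cdot v<0$,
\begin{equation}\label{bc}
F(t,x,v)=(1-\al(x))F(t,x,R_xv)+\al(x)\mu(v)\int_{n\cdot u>0}F(t,x,u)(n\cdot u)\,du .
\end{equation}
Here $n$ is the outward normal, $R_xv=v-2(n\cdot v)n$, and $\mu(v)=\frac1{2\pi}e^{-|v|^2/2}$. The accommodation coefficient $\al:\pa\Om\to[0,1]$ is any Borel function. The cases $\al=1$ and $\al=0$ are diffuse and specular reflection. The collision operator is
\[
Q(F,F)=\int_{\R^3\times\S^2}B\,(F'F'_*-FF_*)\,du\,d\si=Q^+(F,F)-\nu_FF,
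\]
where $F_*=F(u)$, $F'=F(v')$, $F'_*=F(u')$,
\[
v',u'=\frac{v+u}2\pm\frac{|v-u|}2\si,\qquad \nu_F(t,x,v)=\int_{\R^3\times\S^2}BF_*\,du\,d\si .
\]
With $\vartheta$ the angle between $\si$ and $v-u$, we assume a soft potential with Grad's cutoff:
\begin{equation}\label{soft}
B=|v-u|^\vho\,\mathfrak b(\cos\vartheta),\qquad -3<\vho<0,\qquad 0<\mathfrak b\le C\ \text{ a.e.}
\end{equation}

Near equilibrium on the torus, soft potentials relax at a stretched exponential rate, as shown by Caflisch \cite{Ca} and Strain--Guo \cite{SG}. Liu--Yang \cite{LY} carried the $L^2$--$L^\infty$ theory of Guo \cite{Guo} over to the kernels \eqref{soft}. They obtained stretched exponential decay of small solutions for diffuse reflection in smooth domains, and for specular reflection in analytic strictly convex domains. Duan--Huang--Wang--Zhang \cite{DHWZ} allowed large amplitudes with small $L^p$ norm for diffuse reflection. Deng--Duan \cite{DD} discovered that an inflow boundary restores exponential decay, because fast particles soon leave the domain. Deng \cite{De} proved exponential decay without cutoff for inflow and for accommodating Maxwell walls. All these results concern perturbations of equilibrium.

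For large data, renormalized solutions exist \cite{DL,Mis}, and convergence without a rate is known in several settings \cite{Des,AN}. Desvillettes--Villani \cite{DV} proved decay faster than any power of time, assuming uniform bounds on all Sobolev norms and moments together with a pointwise lower bound. For hard spheres on the torus this was improved to an exponential rate in \cite{GMM}. As emphasized in \cite{LY}, such smoothness cannot be expected in the presence of walls, which create singularities \cite{Kim}. Recently He--Jiang--Kim--Lee--Park \cite{HJKLP} replaced smoothness by a weighted $L^1_vL^\infty_x$ bound for hard potentials on the torus, and Lee \cite{Lee} gave constructive rates at low regularity. For very soft potentials, Li \cite{Li} obtained the optimal stretched exponential rate for large spatially homogeneous data.

To our knowledge, neither an exponential rate nor the optimal stretched exponential rate was known for large inhomogeneous solutions with soft potential. Nor was it known which walls produce the exponential rate. We answer both questions under a priori upper bounds alone. The answer is a control condition in the spirit of Bardos--Lebeau--Rauch \cite{BLR}. Conditions of this type are known for linear kinetic models whose scattering is degenerate in $x$; see Bernard--Salvarani \cite{BS}, Han-Kwan--L\'eautaud \cite{HL} and Dietert--H\'erau--Hutridurga--Mouhot \cite{DHHM}. Here the degeneracy is at $|v|=\infty$, the control comes from the wall, and the equation is nonlinear.

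\subsection{Domain, characteristics and entropy}
The domain $\Om\subset\R^3$ is bounded, connected and Lipschitz. We set
\[
\ga_\pm=\{(x,v)\in\pa\Om\times\R^3:\pm n\cdot v>0\},\qquad d\ga=|n\cdot v|\,dS\,dv,\qquad d\pi_x=\mu|n\cdot v|\,dv .
\]
The measure $\pi_x$ has mass one on each half-space $\{\pm n\cdot v>0\}$.

A \emph{free segment} is a piece of a characteristic $(t+s,x+sv,v)$ lying over $\Om$. By the area formula, almost every line meets $\pa\Om$ finitely often and transversally, and $dx\,dv=ds\,d\ga$ along the segments issuing from the wall. Specular reflection preserves $d\ga$. By Poincar\'e recurrence, the billiard trajectory $(X(s),V(s))$ of almost every $(x,v)$ is therefore defined for all times, with finitely many reflections in bounded time. The billiard flow preserves $|v|$ and $dx\,dv$. If $(t_i,x_i,v_i)\in\R\times\ga_+$ are the successive impacts, then for $g\ge0$
\begin{equation}\label{santalo}
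\int_{\Om\times\R^3}\sum_{s<t_i<t}g(t_i,x_i,v_i)\,dx\,dv=\int_s^t\int_{\ga_+}g\,d\ga\,d\tau .
\end{equation}

\begin{definition}
The wall satisfies the \emph{geometric control condition} if there are $L\ge1$ and $\al_*>0$ such that
\begin{equation}\label{gcc}
\sum_{0<t_i<L}\al(x_i)\ge\al_*\qquad\text{for a.e. }(x,v)\in\Om\times\S^2 .
\end{equation}
\end{definition}

For $a,b\ge0$ let $h(a)=a\log a-a+1$ and $k(a,b)=a\log(a/b)-a+b$. Put
\[
z=F/\mu,\qquad J(t,x)=\int_{n\cdot v>0}z\,d\pi_x ,
\]
so that \eqref{bc} reads $z(v)=(1-\al)z(R_xv)+\al J$. The relative entropy, and its production in the gas and at the wall, are
\begin{align*}
H(t)&=\int_{\Om\times\R^3}k(F,\mu)\,dx\,dv,\\
D(F)&=\frac14\int B\,(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\,dv\,du\,d\si,\\
E(t)&=\int_{\pa\Om}\al\Big\{\int_{n\cdot v>0}k(z,J)\,d\pi_x+\int_{n\cdot v<0}k(J,z)\,d\pi_x\Big\}dS .
\end{align*}
We write $\CD(s,t)=\int_s^t\{\int_\Om D(F)\,dx+E\}\,d\tau$.

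\begin{definition}\label{sol}
A \emph{solution} is a measurable $F\ge0$ with the following properties. On almost every maximal free segment, $Q^+$ and $\nu_FF$ are integrable and $F$ is absolutely continuous with derivative $Q(F,F)$. The end values satisfy \eqref{bc} with $J<\infty$. Finally $H(0)<\infty$, and for all $s\le t$
\begin{equation}\label{Hthm}
\int_{\Om\times\R^3}(F(t)-\mu)\,dx\,dv=0,\qquad H(t)+\CD(s,t)\le H(s).
\end{equation}
\end{definition}

Our a priori assumption bounds the \emph{optical depth}, that is, the expected number of collisions along a path:
\begin{equation}\label{od}
\int_s^t\nu_F(\tau,X(\tau),V(\tau))\,d\tau\le\La\quad\text{for a.e. trajectory and all }0\le t-s\le1 .
\end{equation}
The integral is invariant under the scaling $F\mapsto rF(rt,rx,v)$ of the equation. Condition \eqref{od} holds if $\nu_F$ is bounded, for instance if $F$ and its mass density are bounded, but it requires neither.

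To describe the conserved quantities, let $\phi(v)=(1,v,|v|^2)$, and let $\CP_0$ be the following space of fields $p=(a,b(x),c)$. If $\al>0$ on a set of positive measure, then $a$ is constant, $b=0$ and $c=0$. If $\al=0$ a.e., then $a,c$ are constants and $b(x)=b_0+\varpi\times x$ is tangent to $\pa\Om$. The usual normalization of the data is
\begin{equation}\label{cons}
\int_{\Om\times\R^3}(F_0-\mu)\,p\cdot\phi\,dx\,dv=0\qquad\text{for all }p\in\CP_0 .
\end{equation}

\subsection{Main results}
Throughout, $B$ satisfies \eqref{soft}.

\begin{theorem}\label{thm1}
{\rm(i)} Assume \eqref{gcc}. For all $\La,H_0>0$ there are $C,\la>0$ such that every solution satisfying \eqref{od} and $H(0)\le H_0$ obeys, on its interval of existence,
\begin{equation}\label{expo}
H(t)\le Ce^{-\la t}H(0).
\end{equation}

{\rm(ii)} Assume that \eqref{gcc} fails. For every $T>0$ and $\eta\in(0,\frac12)$ there is a solution on $[0,T]$ which satisfies \eqref{cons}, $|F-\mu|\le\eta\mu$, and
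\[
H(T)\ge(1-\eta)H(0)>0 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\al$ be arbitrary, $0<\ta\le2$, $a,A>0$ and $\rho_0=\frac{\ta}{\ta-\vho}$. There are $C,\la>0$ such that every global solution satisfying \eqref{cons} and
\begin{equation}\label{env}
F(t,x,v)\le Ae^{-a|v|^\ta}
\end{equation}
obeys
\begin{equation}\label{stretch}
H(t)\le Ce^{-\la t^{\rho_0}} .
\end{equation}
Suppose moreover that $\al(x_i)=0$ for all $i$ on a set of trajectories of positive measure. Suppose also that $F_0\ge a_0e^{-a_1|v|^\ta}$ with $a_0,a_1>0$, where $a_1<\frac12$ if $\ta=2$. Then $H(t)\ge e^{-C'(1+t^{\rho_0})}$ for some $C'>0$.
\end{theorem}

\begin{corollary}\label{cor}
Consider the linearization of \eqref{be}, \eqref{bc} at $\mu$, in the unknown $z-1$, on the orthogonal complement of $\{p\cdot\phi:p\in\CP_0\}$ in $L^2(\mu\,dx\,dv)$. Its semigroup decays exponentially in norm if \eqref{gcc} holds. Otherwise it has norm one at all times.
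\end{corollary}

\begin{remark}
Condition \eqref{gcc} holds in every domain if $\inf\al>0$. For a mixed wall, let $\Om$ be the unit ball and $\al=\one_{\{x_3>l\}}$. Then \eqref{gcc} holds exactly when $l\le0$, that is, when the diffuse cap contains a hemisphere. Indeed, the impacts of a trajectory advance along a great circle by a fixed angle, which is less than $\pi$ almost surely, so they cannot skip a half circle. If $l>0$, the trajectories in planes close to the equator never meet the cap.
\end{remark}

\begin{remark}
The solutions constructed in \cite{LY} satisfy \eqref{env} with $\ta=2$, and hence \eqref{od}. By Lemma \ref{green} below they are solutions in our sense. Thus the entropy of the diffuse solutions of \cite[Theorem 1.1]{LY} in fact decays exponentially. The specular solutions of \cite[Theorem 1.2]{LY} include data for which both bounds of Theorem \ref{thm2} hold.

We do not prove \eqref{od} or \eqref{env} for general large data. As in \cite{DV}, the decay estimates are conditional. Our constants are uniform over the stated classes, but they are not explicit.
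\end{remark}

We now comment on the difficulties. There is no linear inequality between $D(F)$ and the relative entropy, even for homogeneous hard spheres \cite{BC}, because $D(F)$ does not see the tails well enough. Also, without regularity, small entropy does not imply that $F$ is close to $\mu$ in a norm where perturbation theory applies. We therefore never linearize. Instead we prove directly, for some fixed $T_1$, that
\begin{equation}\label{key}
H(t+T_1)\le C\,\CD(t,t+T_1).
\end{equation}

The first step is a linear entropy inequality on a ball of velocities. It holds at every point where some mass is present, and such points fill the domain when $\CD$ is small. The second step compares the resulting local Maxwellians along free segments. The logarithm of a Maxwellian is linear in its parameters, so this comparison is a linear problem even far from equilibrium. We solve it by a nonlocal Korn inequality, in which the points of high density may be discarded. The third step shows that entropy carried by a trajectory cannot disappear without being recorded by $\CD$. Under \eqref{gcc}, the entropy of the fast particles must then reach the wall. Without \eqref{gcc} we use a Povzner inequality for the entropy density in place of this last step.

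Several tools have classical antecedents. The bound of $Q$ by its dissipation comes from \cite{DL,BGL}, the compactness of the gain term from \cite{Lions}, and the spreading of positivity is related to \cite{Mo}. Nonlocal Korn inequalities appear in peridynamics \cite{MD}. Following the dissipation along trajectories is the method of \cite{DHHM} in the linear case, and the final splitting of velocities is that of \cite{Ca,SG}.

Section \ref{pre} contains the estimates at a single point and along a single trajectory. Section \ref{bulk} treats bounded velocities. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{exp}, and Theorem \ref{thm2} in Section \ref{str}.

\subsection{Notations and norms}
\begin{itemize}
\item Constants $C,c>0$ may depend on $\Om,\al,B,\La,H_0$ and on parameters fixed in the statement at hand, but not otherwise on $F$. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if both $X\lesssim Y$ and $Y\lesssim X$.
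\item $B_R=\{v:|v|<R\}$, $\lv=(1+|v|^2)^{1/2}$ and $\CN(F)=\int\lv^\vho F\,dv$. For $m\in\R^5$ we put $\mu_m=\mu e^{m\cdot\phi}$.
\item Since $\Om$ is Lipschitz, there are $\ell\in(0,\frac12)$ and finitely many open convex cones with the following property. To each $x\in\overline\Om$ we can assign measurably one of them, $\Gamma(x)$, so that $x+y\in\Om$ for $y\in\Gamma(x)$, $0<|y|\le\ell$. We put $V(x)=\Gamma(x)\cap\{\frac12<|v|<1\}$.
\end{itemize}

\section{Preliminary}\label{pre}
The function $h$ has infinite slope at $0$, so we often use the convex function
\[
\Phi(a)=h\Big(\frac{1+a}2\Big).
\]
Inspection at $a=0,1,\infty$ gives
\begin{equation}\label{equiv}
\Phi(a)\sim h(a)\sim|a-1|\log(1+|a-1|),\qquad|\Phi'(a)|\sim\log(1+|a-1|).
\end{equation}
We also recall that $k(a,b)\ge(\sqrt a-\sqrt b)^2$, whence $(a-b)^2\le2(a+b)k(a,b)$.

\begin{lemma}\label{elem}
For $a,b\ge0$, $\eta>0$ and $K\ge1$,
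\begin{align}
|\Phi'(a)||b-1|&\le\eta\Phi(a)+C_\eta\Phi(b),\label{young}\\
\Phi(ab)&\lesssim(1+b)\Phi(a)+(1+a)\Phi(b),\label{prod}\\
\al\Phi(a)&\lesssim\Phi(b)+\al k(a,b)\qquad\text{if }0\le\al\le1,\ b\ge\al a,\label{mix}\\
k(a,c)&\le C_K\{k(a,b)+(b-c)^2\}\qquad\text{if }K^{-1}\le b,c\le K.\label{tri}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{young}, use \eqref{equiv} and distinguish whether or not $|b-1|\le c\eta|a-1|$.

For \eqref{prod}, note that $h(ab)=bh(a)+ah(b)+(a-1)(b-1)$. Factoring $a-1$ and $b-1$ through their square roots gives $|a-1||b-1|\le(1+b)h(a)+(1+a)h(b)$.

For \eqref{mix} there are three cases. If $a\le4$, then $\Phi(a)\lesssim(\sqrt a-1)^2\lesssim k(a,b)+h(b)$. If $a>4$ and $b\le2$, then $k(a,b)\ge k(a,2)\gtrsim\Phi(a)$. If $a>4$ and $b>2$, we use $h(a)=k(a,b)+h(b)+(a-b)\log b$ together with $\al a\log b\le b\log b\lesssim\Phi(b)$.

Finally, $k(a,b)\sim|a-b|\log(1+|a-b|)$ for $b\in[K^{-1},K]$, which gives \eqref{tri}.
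\end{proof}

We next recall Carleman's change of variables. Write $u=v'+\zeta$ with $\zeta\perp v'-v$. For fixed $v$ one has $|v-u|\,du\,d\si=4|v'-v|^{-1}dv'd\zeta$. The same applies to $u'$ after $\si\mapsto-\si$. Hence, for $|v|\le R$ and $g\ge0$,
\begin{equation}\label{carl}
\int_{B_R\times\S^2}\{g(u)+g(v')+g(u')\}|v-u|\,du\,d\si\le C_R\int_{B_{2R}}\frac{g(y)}{|y-v|}\,dy .
\end{equation}
Let $d\Pi_v$ be the restriction of $|v-u|\mathfrak b\,du\,d\si$ to $|u|<1$ and to the angles with $\cos\frac\vartheta2,\sin\frac\vartheta2<\frac34$. For such collisions
\begin{equation}\label{stay}
|v'|,|u'|\le\tfrac34|v|+\tfrac74|u| .
\end{equation}
So if $R\ge7$ and $v\in B_R$, all four velocities lie in $B_R$. Moreover $\Pi_v$ has total mass at least $c$, and $B\,du\,d\si\ge c_R\,d\Pi_v$. For $S\subset B_R$, let $S^\sharp$ be the event that $u$, $v'$ or $u'$ belongs to $S$. By \eqref{carl},
\begin{equation}\label{exc}
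\sup_{v\in B_R}\Pi_v(S^\sharp)\le C_R|S|^{1/2},\qquad\int_{B_R}\Pi_v(S^\sharp)\,dv\le C_R|S| .
\end{equation}

\begin{lemma}\label{lin}
Let $R\ge7$, $w\in L^2(B_R)$ and $\Delta w=w'+w'_*-w-w_*$. Then
\[
\inf_{m\in\R^5}\int_{B_R}(w-m\cdot\phi)^2dv\le C_R\int_{B_R}\int(\Delta w)^2\,d\Pi_v\,dv .
\]
\end{lemma}
\begin{proof}
By \eqref{carl}, $w\mapsto\int(w'+w'_*-w_*)\,d\Pi_v$ is a Hilbert--Schmidt operator on $L^2(B_R)$. The mass of $\Pi_v$ is bounded below. Hence a bounded sequence along which the right side tends to zero has a strongly convergent subsequence. It thus suffices to show that $\Delta w=0$ implies $w=m\cdot\phi$.

Collisions commute with translations, so a mollification $w_\vps$ satisfies $\Delta w_\vps=0$ for $|v|,|u|<\frac12$ and the admissible angles. Any $v',u'\in B_{1/4}$ arise from such a pair with $\vartheta=\frac\pi2$. Differentiating in $\si$ gives
\[
(v'-u')\times(\na w_\vps(v')-\na w_\vps(u'))=0 .
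\]
So the Hessian of $w_\vps$ is a multiple of the identity, and the multiple is constant by the symmetry of third derivatives. Therefore $w=m\cdot\phi$ on $B_{1/4}$.

If $w=m\cdot\phi$ on $B_r$, we use $\Delta w=0$ with $|v|<1.2r$ and $|u|<r/20$. By \eqref{stay}, the equality extends to $B_{1.2r}\cap B_R$. Iterating proves the lemma.
\end{proof}

The next lemma is the linear entropy inequality at bounded velocities. Its proof uses two known facts.

First, a nonzero $0\le G\in L^1(\lv^2dv)$ with $G'G'_*=GG_*$ a.e. is a Maxwellian; see \cite{Lions,BGP}. Second, for $Q^+_0(G,G)=\int G'G'_*\,du\,d\si$ one has $\|Q^+_0(G,G)\|_{\dot H^1}\le C\|\lv G\|_{L^2}^2$; see \cite{BD}.

\begin{lemma}\label{local}
Let $R\ge7$ and $c_0,N>0$. There is $C$ with the following property. If $F=F(v)\ge0$ satisfies
\[
\CN(F)\le N,\qquad|\{v\in B_R:F\ge c_0\}|\ge c_0,
\]
then there is $m\in\R^5$ with $|m|\le C$ and $\int_{B_R}k(F,\mu_m)\,dv\le CD(F)$.
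\end{lemma}
\begin{proof}
\emph{Step 1. Large values.} Let $P=\{F\ge c_0\}\cap B_R$ and $v\in B_R$. The measure $|v-u|\mathfrak b\,du\,d\si$ gives $P\times\S^2$ a mass at least $c$. The set $\{F>K^{1/4}\}\cap B_{2R}$ has measure $O(K^{-1/4})$. By \eqref{carl}, if $K$ is large, then $F'F'_*\le K^{1/2}$ on at least half of that mass. If also $F(v)>K$, then on this half $FF_*\ge c_0F$ and $F'F'_*\le\sqrt F$. Hence, for a large fixed $K$,
\begin{equation}\label{peaks}
\int_{B_R\cap\{F>K\}}F\log F\,dv\lesssim D(F).
\end{equation}
In particular $\int_{B_R}k(F,\mu)\,dv\lesssim1+D(F)$. So if the lemma were false, there would be a sequence $F_n$ violating it with $C=n$, and $D(F_n)\to0$.

\emph{Step 2. Convergence in measure.} The functions $G_n=\sqrt{F_n}\,e^{-|v|^2}$ are bounded in $L^2$ with every polynomial weight. Along a subsequence they converge weakly to some $G$, and $\int G>0$ by the assumption on $P$.

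Since $B>0$ a.e. and $D(F_n)\to0$, the difference $G_n'G_{n*}'-G_nG_{n*}$ tends to zero locally in measure. By the weighted $L^2$ bounds it tends to zero in $L^1(dv\,du\,d\si)$. Tensor products pass to the weak limit, so $G'G'_*=GG_*$ and $G$ is a Maxwellian. Integrating in $(u,\si)$ gives
\[
4\pi G_n\int G_n\,du-Q_0^+(G_n,G_n)\to0\quad\text{in }L^1 .
\]
The second term is bounded in $L^1\cap\dot H^1$, so $G_n\to G$ in $L^1_{\rm loc}$. Thus $F_n\to\mu_m$ in measure on $B_R$ for some $m$.

\emph{Step 3. The linear bound.} Let $n$ be large, and write $F=F_n$ and $w=\log(F/\mu_m)$. Put
\[
S=\{|w|>\tfrac14\}\cap B_R,\qquad S_1=\{|w|>1\}\cap B_R .
\]
As $|S|\to0$, \eqref{exc} shows that $S^\sharp$ has at most half of the mass of each $\Pi_v$. For $v\in S_1$ and outside $S^\sharp$, we have $F'F'_*\ge c$ and $|\Delta w|\ge\frac14$. Therefore $|S_1|\lesssim D(F)$.

Let $\bar w=w\one_{B_R\setminus S_1}$. If none of the four velocities is in $S_1$, then $(\Delta\bar w)^2$ is bounded by a multiple of the integrand of $D(F)$. On the remaining collisions $|\Delta\bar w|\le4$, and by \eqref{exc} these have measure $O(|S_1|)$. Lemma \ref{lin} gives a bounded $m'$ with $\int_{B_R}(\bar w-m'\cdot\phi)^2\lesssim D(F)$.

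Now $k(F,\mu_{m+m'})\lesssim(w-m'\cdot\phi)^2$ outside $S_1$. On $S_1$ it is $\lesssim1+\one_{\{F>K\}}F\log F$. With \eqref{peaks}, the conclusion holds for $F_n$ with a constant independent of $n$. This is a contradiction.
\end{proof}

We turn to the transport. Let
\[
d(t,x,v)=\int B\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2du\,d\si .
\]
Then $\int d\,dv\le D(F)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{Qd}
|Q(F,F)|\le2\sqrt{d\,\nu_FF}+d .
\end{equation}

\begin{lemma}\label{traj}
Let $F$ be a solution satisfying \eqref{od}, and let $K\ge1$.

{\rm(a)} Let $U=\max\{-K,\min\{K,\log z\}\}$. On almost every free segment with $|v|<1$ and duration at most one, $(\operatorname{osc}U)^2\le C_K\int d\,ds$.

{\rm(b)} Let $K^{-1}\le\ka\le K$, $y=z/\ka$ and $j=J/\ka$. Along almost every trajectory, for $s\le\tau\le t\le s+K$,
\begin{equation}\label{persist}
\Phi(y(s))\le C_K\{\Phi(y(\tau))+\CX(s,t)\},
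\end{equation}
where
\[
\CX(s,t)=\int_s^t\frac d\mu\,d\tau+\sum_{s<t_i<t}\al(x_i)\{\Phi(y(t_i,x_i,v_i))+\Phi(j(t_i,x_i))\}.
\]
\end{lemma}
\begin{proof}
(a) By \eqref{Qd}, $|\dot U|\lesssim\sqrt{d\nu_F}+d$. With $\mathsf d=\int d\,ds$, this gives $\operatorname{osc}U\lesssim\min\{1,\sqrt{\La\mathsf d}+\mathsf d\}\lesssim\sqrt{\mathsf d}$.

(b) Between impacts, the derivative of $\Phi(y)$ is $\Phi'(y)Q/(\ka\mu)$. If $y\ge2$, we use $Q\ge-\nu_FF$ and $y\Phi'(y)\lesssim\Phi(y)$. If $y\le2$, we use \eqref{Qd} and $\Phi'(y)^2\lesssim\Phi(y)\lesssim1$. In both cases the derivative is at least $-C(\nu_F\Phi(y)+d/\mu)$.

At an impact, $y$ is replaced by $y+\al(j-y)$. By convexity and \eqref{young}, $\Phi(y)$ drops by at most
\[
\al|\Phi'(y)||j-y|\lesssim\al(\Phi(y)+\Phi(j)).
\]
Gronwall's inequality and \eqref{od} give \eqref{persist}.
\end{proof}

Finally we check that \eqref{Hthm} is automatic for solutions with good decay.

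\begin{lemma}\label{green}
Let $F\ge0$ satisfy \eqref{be} along free segments, \eqref{bc} and \eqref{env}. Then $\int F\,p\cdot\phi\,dx\,dv$ is constant for $p\in\CP_0$, and the entropy inequality in \eqref{Hthm} holds.
\end{lemma}
\begin{proof}
The traces also obey \eqref{env}, so integration along free segments gives Green's formula with finite boundary terms. This yields the conservation laws.

We apply the same formula to $\mu h(z+\vps)$, noting that $z+\vps$ satisfies the boundary condition. For any positive $z$ satisfying that condition, the outgoing minus the incoming flux of $\mu h(z)$ at $x$ equals
\[
\al\int_{n\cdot v>0}k(z,J)\,d\pi_x+\int_{n\cdot v<0}\{\al k(J,z)+(1-\al)k(z(R_xv),z(v))\}\,d\pi_x .
\]
After symmetrization, the collision term is $-D(F+\vps\mu)$ up to an error whose integral is $O(\vps|\log\vps|)$. We let $\vps\to0$ and use Fatou's lemma.
\end{proof}

\section{The entropy estimate at bounded velocities}\label{bulk}
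In this section $F$ is a solution satisfying \eqref{od} and $H\le H_0$. We translate time freely. Let
\[
Z_N=\{(t,x):\CN(F(t,x,\cdot))>N\}
\]
be the set of points of high density. The mass is fixed, and $\nu_F\gtrsim\CN(F)$ for $|v|<1$. Hence, in any unit time interval,
\begin{equation}\label{dense}
|Z_N|\le C/N,\qquad\text{and a.e. trajectory with }|v|<1\text{ spends time}\le C/N\text{ in }Z_N .
\end{equation}

\subsection{Spreading of positivity}
The bound on $H$ controls $\int F(|v|^2+\log_+F)\,dx\,dv$. So there are $R_0\ge\max\{7,\operatorname{diam}\Om\}$ and $K,c>0$ such that, at each time, half of the mass lies in $\{|v|<R_0,\ c\le F\le K\}$.

We call $(t,x)$ \emph{$c$-populated} if $|\{v\in B_{R_0}:F(t,x,v)\ge c\}|\ge c$. Then there is $c_1>0$ such that, at each time, the $c_1$-populated points have measure at least $c_1$.

\begin{lemma}\label{pop}
There are $c_0,\de_0>0$ and $T_0\ge1$ such that, if $\CD(t-T_0,t)\le\de_0$, then almost every point of $(t-1,t)\times\Om$ is $c_0$-populated.
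\end{lemma}
\begin{proof}
We say that $x$ \emph{sees} a ball $O\subset\Om$ if all segments from $x$ to $O$ lie in $\Om$. We first prove the following claim. For each $c>0$ there are $c',\de>0$ such that, if the $c$-populated points of $(s,s+1)\times O$ have measure at least $c$ and $\CD(s,s+1)\le\de$, then almost every $(t,x)$ with $s+2<t<s+3$ and $x$ seeing $O$ is $c'$-populated.

From these populated points we remove $Z_N$ and the points where $D(F)>\eta$. We choose $N$ large, then $\eta$ small, then $\de$ small. The remaining set $G$ has measure at least $c/2$.

At a point of $G$, Lemma \ref{local} shows that $F\ge c_2$ on $B_{R_0}$ outside a set of measure $O(\eta)$, where $c_2>0$ does not depend on $\eta$. By \eqref{exc}, for small $\eta$ we get $Q^+(F,F)(v)\ge c_3>0$ for every $v\in B_{R_0}$. Duhamel's formula and \eqref{od} give, for $v\in B_{R_0}$,
\[
F(t,x,v)\ge c_3e^{-3\La}g(v),\qquad g(v)=\int_s^{s+1}\one_G(\tau,x-(t-\tau)v)\,d\tau .
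\]
The function $g$ is at most one and vanishes outside $B_{R_0}$. Also $\int g\,dv\ge|G|/27$. The claim follows.

By the cone property, there is a finite family of open balls in $\Om$ with three properties: their union is connected, it covers $\Om$ up to measure $c_1/2$, and every $x\in\Om$ sees one of them. The hypothesis of the claim holds initially for one of these balls.

Each point of a ball sees that ball. So one application of the claim populates the whole ball, and the hypothesis then holds, two time units later, for this ball and all balls meeting it. After a bounded number of applications all the balls are populated on the same time interval. One more application populates $\Om$.
\end{proof}

\subsection{A nonlocal Korn inequality}
Let $I=(0,T)$ with $T\ge2$. Let $\CP$ be the space of fields $p=(a,b,c)$ on $I\times\Om$ for which $(\pa_t+v\cdot\na_x)(p\cdot\phi)=0$ in distributions. This means
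\begin{equation}\label{macro}
\na c=0,\qquad\pa_ib_j+\pa_jb_i=-2\de_{ij}\pa_tc,\qquad\pa_tb+\na a=0,\qquad\pa_ta=0 .
\end{equation}
Thus $c=c(t)$, and $b+c'(t)x$ is a rigid velocity field for each $t$. Also $\pa_t^2b=0$. So $\CP$ is a finite-dimensional space of polynomials, as is well known \cite{Des,Guo}.

For $Z\subset I\times\Om$, write $Z^c=(I\times\Om)\setminus Z$. For $m:Z^c\to\R^5$ we define
\[
\CQ_Z(m)=\int\big|\{m(t+s,x+sv)-m(t,x)\}\cdot\phi(v)\big|^2\,ds\,dv\,dx\,dt .
\]
The integral is over the free segments with $|v|<1$ and $|s|<\ell$ whose two ends lie in $Z^c$.

\begin{lemma}\label{korn}
There are $\vps_0,C>0$ such that, for $|Z|\le\vps_0$ and $m\in L^2(Z^c)$,
\[
\inf_{p\in\CP}\|m-p\|_{L^2(Z^c)}^2\le C\CQ_Z(m).
\]
\end{lemma}
\begin{proof}
Otherwise there are sets $Z_n$ with $|Z_n|\to0$ and fields $m_n$ with
\[
\|m_n\|_{L^2(Z_n^c)}=\inf_{p\in\CP}\|m_n-p\|_{L^2(Z_n^c)}=1,\qquad\CQ_{Z_n}(m_n)\to0 .
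\]
We extend $m_n$ by zero. For each $(t,x)$ choose a sign $\iota$ with $t+\iota\ell\in I$. The components of $\phi(\iota v)$ are linearly independent on $V(x)$. So there is a bounded $\R^5$-valued function $\psi(v)$, taken from a finite list, with $\int_{V(x)}\psi(v)\otimes\phi(\iota v)\,dv=\mathrm{Id}$.

For $v\in V(x)$ and $\ell/2<s<\ell$, put $\xi=(t+\iota s,x+sv)$. This point is joined to $(t,x)$ by a free segment with velocity $\iota v$. We multiply $\{m_n(t,x)-m_n(\xi)\}\cdot\phi(\iota v)$ by $\psi(v)\one_{Z_n^c}(\xi)$, integrate in $v$, and average in $s$. The map $(s,v)\mapsto\xi$ has Jacobian $s^3\ge c$, so we obtain
\[
A_nm_n=\mathcal Km_n+r_n\quad\text{on }Z_n^c .
\]
Here $A_n(t,x)=\mathrm{Id}+O(|Z_n|)$ uniformly, $\mathcal K$ is a fixed integral operator with bounded kernel, and $\|r_n\|_{L^2}^2\lesssim\CQ_{Z_n}(m_n)$.

As $\mathcal K$ is compact, a subsequence of $m_n$ converges in $L^2$ to some $m$. By Fatou's lemma $\CQ_\emptyset(m)=0$, so $m\in\CP$. This contradicts the normalization.
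\end{proof}

\subsection{Distance to a stationary Maxwellian}
\begin{proposition}\label{prop}
Let $T\ge2$ and $R\ge R_0$. For every sufficiently large $N$ there are $\de,C>0$ with the following property. If $\CD:=\CD(-T_0,T)\le\de$, then there is $p\in\CP_0$ with $|p|\le C$ and
\[
\int_{Z_N^c}\int_{B_R}k(F,\mu_p)\,dv\,dx\,dt\le C\CD .
\]
\end{proposition}
\begin{proof}
\emph{Step 1. The interior.} Take $\de\le\min\{\de_0,1\}$ and put $Z=Z_N\cap(I\times\Om)$. By Lemmas \ref{pop} and \ref{local} there is a bounded field $m$ on $Z^c$ with
\begin{equation}\label{mloc}
\int_{B_R}k(F,\mu_m)\,dv\lesssim D(F).
\end{equation}
We take for $m$ a measurable minimizer of the left side over a fixed closed ball.

Choose $K$ with $|m\cdot\phi|\le K$ on $B_1$, and define $U$ as in Lemma \ref{traj}. Since $U$ is a Lipschitz function of $\sqrt z$, we have $|U-m\cdot\phi|^2\lesssim k(F,\mu_m)$ on $B_1$. Lemma \ref{traj}(a) then gives $\CQ_Z(m)\lesssim\CD$. For $N$ large, \eqref{dense} and Lemma \ref{korn} provide $p\in\CP$ with
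\begin{equation}\label{pint}
\|m-p\|^2_{L^2(Z^c)}+\|U-p\cdot\phi\|^2_{L^2(Z^c\times B_1)}\lesssim\CD .
\end{equation}
Since $m$ is bounded, $|Z|$ is small and $\CP$ has finite dimension, $p$ is bounded.

\emph{Step 2. A quadratic form on the wall.} For $0\le\vps\le\frac14$ and $x\in\pa\Om$, let $\Gamma^\pm_\vps$ be the set of $v\in B_1$ with $\pm n\cdot v>0$ such that the free segment ending, respectively starting, at $(x,v)$ lasts longer than $2\vps$. On $\CP$ define
\begin{align*}
q_\vps(p)=\int_{T/3}^{2T/3}\!\int_{\pa\Om}\Big\{&\int_{v\in\Gamma_\vps^+,\ R_xv\in\Gamma_\vps^-}|p\cdot(\phi(v)-\phi(R_xv))|^2d\pi_x(v)\\
&+\al\iint_{\Gamma_\vps^+\times\Gamma_\vps^+}|p\cdot(\phi(v)-\phi(u))|^2d\pi_x(v)\,d\pi_x(u)\Big\}dS\,dt .
\end{align*}
We claim that the kernel of $q_0$ is $\CP_0$. Clearly $q_0$ vanishes on $\CP_0$. Conversely, let $q_0(p)=0$. Then $b\cdot n=0$ on $\pa\Om$, for all $t$ because $b$ is a polynomial.

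By \eqref{macro} and the divergence theorem, $c'=0$, so $b$ is rigid. The field $\pa_tb=-\na a$ is rigid and curl free, hence constant in $x$. Being tangent to $\pa\Om$, it vanishes. Thus $a,c$ are constants and $b$ is a stationary rigid field tangent to $\pa\Om$. If $\al>0$ on a set of positive surface measure, then $c=0$ and $b=0$ on that set. A nonzero rigid field vanishes at most on a line, so $b\equiv0$. This proves the claim.

The forms $q_\vps$ increase to $q_0$ as $\vps\downarrow0$, and $\CP$ has finite dimension. So we can fix $\vps>0$ with
\begin{equation}\label{qdist}
\operatorname{dist}(p,\CP_0)^2\lesssim q_\vps(p)\qquad\text{for all }p\in\CP .
\end{equation}
This choice depends only on $\Om,\al,T$. We require $N$ to be so large that $C/N\le\vps$ in \eqref{dense}.

\emph{Step 3. The traces.} For $v\in\Gamma_\vps^\pm$, consider the piece of duration $2\vps$ of the free segment attached to $(t,x,v)$. At least half of it lies outside $Z$, and $p\cdot\phi$ is constant on it. By Lemma \ref{traj}(a), the value of $|U-p\cdot\phi|^2$ at the wall is bounded by a multiple of the integral of $|U-p\cdot\phi|^2\one_{Z^c}+d$ over this piece. Hence \eqref{pint} gives
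\[
\int_{T/3}^{2T/3}\int_{\pa\Om}\int_{\Gamma^+_\vps\cup\Gamma^-_\vps}|U-p\cdot\phi|^2\,d\pi_x\,dS\,dt\lesssim\CD .
\]
Let $n\cdot v>0$ and $n\cdot u>0$. The boundary condition and the convexity of $r\mapsto(\sqrt r-\sqrt{z(v)})^2$ give
\[
|U(R_xv)-U(v)|^2\lesssim\al\big(\sqrt J-\sqrt{z(v)}\big)^2\le\al k(z(v),J).
\]
Also $|U(v)-U(u)|^2\lesssim k(z(v),J)+k(z(u),J)$. By the definition of $E$, we conclude that $q_\vps(p)\lesssim\CD$.

By \eqref{qdist} we may replace $p$ by an element of $\CP_0$ without affecting \eqref{pint}. The proposition follows from \eqref{mloc}, \eqref{pint} and \eqref{tri}.
\end{proof}

The last estimate of this section bounds the entropy that reaches the accommodating part of the wall. It is here that we need the second term of $E$, which is absent from the usual Darroz\`es--Guiraud inequality. That term allows $\al$ to take arbitrarily small positive values.

\begin{lemma}\label{wall}
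Let $N$ be large and let $K,\ka,y,j$ be as in Lemma \ref{traj}(b). Then
\begin{multline*}
\int_s^t\int_{\pa\Om}\al\Big\{\Phi(j)+\int_{n\cdot v>0}\Phi(y)\,d\pi_x\Big\}dS\,d\tau\\
\le C_K\Big\{\CD(s,t+1)+\int_s^{t+1}\int_\Om\one_{Z_N^c}\int_{B_1}\Phi(y)\,dv\,dx\,d\tau\Big\}.
\end{multline*}
\end{lemma}
\begin{proof}
Over the outgoing velocities, $\int h(y)\,d\pi_x=h(j)+\int k(y,j)\,d\pi_x$. So it suffices to estimate $\al\Phi(j)$. Almost all velocities of $V(x)$ are incoming, and $\pi_x(V(x))\ge c$. For them $y\ge\al j$, so \eqref{mix} gives
\[
\al\Phi(j)\lesssim\int_{V(x)}\{\Phi(y)+\al k(j,y)\}\,d\pi_x .
\]
The second term is controlled by $E$.

For the first, the free segment starting at $(x,v)$ lasts at least $\ell$. By \eqref{dense}, at least half of this initial piece lies outside $Z_N$. By \eqref{persist}, the incoming value of $\Phi(y)$ is bounded by a multiple of the integral of $\Phi(y)\one_{Z_N^c}+d$ over the piece. We integrate, using $ds\,d\ga=dx\,dv$.
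\end{proof}

\section{Walls with geometric control}\label{exp}

\subsection{Exponential decay}
\begin{proof}[The proof of Theorem \ref{thm1}(i)]
Put $T=L+1$ and $T_1=T_0+T$. After a translation of time, \eqref{key} reads
\begin{equation}\label{key2}
H(T)\le C\CD,\qquad\CD=\CD(-T_0,T).
\end{equation}
Fix $N$ large, and let $\de$ be given by Proposition \ref{prop} with $R=R_0$. If $\CD>\de$, then \eqref{key2} holds with $C=H_0/\de$. So assume $\CD\le\de$.

By \eqref{gcc}, $\al$ is not zero a.e., so $\CP_0$ consists of constants. Proposition \ref{prop} gives $\ka\sim1$ such that $y=z/\ka$ satisfies
\begin{equation}\label{slow}
\int_0^T\int_\Om\one_{Z_N^c}\int_{B_1}\Phi(y)\,dv\,dx\,dt\lesssim\CD .
\end{equation}
Let $\CX=\CX(0,L)$, regarded as a function of the initial point of the trajectory. As $\mu$ is constant along trajectories, \eqref{santalo}, Lemma \ref{wall} and \eqref{slow} give
\begin{equation}\label{Xbd}
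\int_{\Om\times\R^3}\CX\,\mu\,dx\,dv\lesssim\CD .
\end{equation}

If $|v|\ge1$, the trajectory covers a length at least $L$ before time $L$, so $\sum\al(x_i)\ge\al_*$. By \eqref{persist}, at each impact
\[
\Phi(y(0))\le C\{\Phi(y(t_i,x_i,v_i))+\CX\}.
\]
We average these inequalities with the weights $\al(x_i)$. By the definition of $\CX$,
\[
\Phi(y(0))\le C(\al_*^{-1}+1)\CX .
\]

If $|v|<1$, the trajectory spends at least half of the interval $(0,1)$ outside $Z_N$. Hence \eqref{persist} gives
\[
\Phi(y(0))\lesssim\int_0^1\Phi(y(\tau))\one_{Z_N^c}\,d\tau+\CX .
\]

We integrate both bounds against $\mu\,dx\,dv$, and use \eqref{slow} and \eqref{Xbd}. This yields
\[
\int k(F(0),\ka\mu)\,dx\,dv\lesssim\CD .
\]
Since $F$ and $\mu$ have the same mass, the left side equals $H(0)+(\ka-1-\log\ka)\int\mu\,dx\,dv$. It is therefore at least $H(0)\ge H(T)$, and \eqref{key2} is proved.

By \eqref{key} and \eqref{Hthm}, $H(t+T_1)\le\frac C{1+C}H(t)$ whenever $[t,t+T_1]$ lies in the interval of existence. As $H$ is nonincreasing, \eqref{expo} follows.
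\end{proof}

\subsection{Necessity of the control condition}
In this subsection $\|\cdot\|_2$ is the norm of $L^2(\mu\,dx\,dv)$, and $f=z-1$. The boundary condition for $f$ is the same as for $z$.

For bounded $f_0$ and $g$, the equation $(\pa_t+v\cdot\na_x)f=g$ with this boundary condition has a bounded solution. For nonnegative data it is the increasing limit of inflow problems, where each inflow is computed from the previous iterate, starting from zero. This construction for $r=\infty$, and Green's formula with Jensen's inequality for $r=2$, give
\[
\|f(t)\|_r\le\|f_0\|_r+\int_0^t\|g\|_r\,ds .
\]
In particular the bounded solution is unique. Let $S(t)$ be the resulting positive semigroup. Let $S_0(t)$ be the transport along billiard trajectories with the factor $\prod(1-\al(x_i))$. On nonnegative data, $S(t)\ge S_0(t)$.

The Boltzmann equation reads
\[
f(t)=S(t)f_0+\int_0^tS(t-s)\CC(f(s))\,ds,\qquad\CC(f)=\int B\mu_*(z'z'_*-zz_*)\,du\,d\si .
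\]
We have $\nu_\mu\sim\lv^\vho\le1$, so $\CC$ is Lipschitz on the unit ball of $L^\infty$. On this ball,
\[
|\CC(f)|\lesssim\int B\mu_*(|f|+|f_*|+|f'|+|f'_*|)\,du\,d\si .
\]
By the Cauchy--Schwarz inequality and the symmetries of collisions,
\begin{equation}\label{Cf}
\|\CC(f)\|_2\lesssim\|\lv^{\vho/2}f\|_2 .
\end{equation}
For given $T$ and small $\|f_0\|_\infty$, Picard iteration yields a solution on $[0,T]$ with $\|f\|_\infty\le e^{CT}\|f_0\|_\infty$. If \eqref{cons} holds, it is a solution in the sense of Definition \ref{sol}, by Lemma \ref{green}. Moreover
\begin{equation}\label{Hf}
H(t)=\big(\tfrac12+O(\|f\|_\infty)\big)\|f(t)\|_2^2 .
\end{equation}

\begin{proof}[The proof of Theorem \ref{thm1}(ii)]
Let $\de\in(0,1)$ and $M\ge1$. Since \eqref{gcc} fails, there is a set $G\subset\Om\times\{M<|v|<2M\}$ of positive measure on which $\sum_{0<t_i\le T}\al(x_i)<\de$.

By Lyapunov's convexity theorem, we can split $G$ into two halves $G_1,G_2$ on which $\mu\,p\cdot\phi$ has equal integrals for every $p\in\CP_0$. Then $f_0=\vps(\one_{G_1}-\one_{G_2})$ satisfies \eqref{cons}.

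Let $f^0(t)=S_0(t)f_0$. For $t\le T$ it is supported in $\{|v|>M\}$, and
\[
(1-\de)\|f_0\|_2\le\|f^0(t)\|_2\le\|f_0\|_2 .
\]
By positivity, $|S(t)f_0-f^0(t)|\le S(t)|f_0|-|f^0(t)|$. Therefore
\[
\|S(t)f_0-f^0(t)\|_2^2\le\|S(t)|f_0|\|_2^2-\|f^0(t)\|_2^2\le2\de\|f_0\|_2^2 .
\]
By \eqref{Cf}, $\|\CC(f)\|_2\lesssim M^{\vho/2}\|f_0\|_2+\|f-f^0\|_2$. Gronwall's inequality gives
\begin{equation}\label{beam}
\|f(T)-f^0(T)\|_2\le C_T(\sqrt\de+M^{\vho/2})\|f_0\|_2 .
\end{equation}
We take $\de$ small, $M$ large and then $\vps$ small, and conclude by \eqref{Hf}.
\end{proof}

\subsection{The linearized equation}
\begin{proof}[The proof of Corollary \ref{cor}]
The linearized collision operator is bounded on $L^2(\mu\,dx\,dv)$ and on $L^\infty$, and it is dissipative on the former. So the linearized semigroup $\mathcal T(t)$ is a bounded perturbation of $S(t)$ and a contraction in $L^2$.

Let $g_0$ be bounded and orthogonal to the conserved quantities. Such functions are dense in the orthogonal complement. Let $f^\vps$ be the nonlinear solution with data $\vps g_0$. Then $f^\vps/\vps\to\mathcal T(t)g_0$ in $L^\infty$ on each bounded time interval. For small $\vps$, these solutions satisfy \eqref{od} and $H(0)\le H_0$ with fixed $\La$ and $H_0$.

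Under \eqref{gcc}, letting $\vps\to0$ in \eqref{expo} and \eqref{Hf} gives $\|\mathcal T(t)g_0\|_2^2\le Ce^{-\la t}\|g_0\|_2^2$. If \eqref{gcc} fails, letting $\vps\to0$ in \eqref{beam} shows that $\mathcal T(T)$ has norm one.
\end{proof}

\section{General walls}\label{str}
We now assume \eqref{cons} and \eqref{env}, and constants may depend on $a,A,\ta$. We may take $a\le\frac14$, so that $F+\mu\lesssim e^{-a|v|^\ta}$. Then $\nu_F\lesssim\lv^\vho$, \eqref{od} holds, $H\le H_0$, and $Z_N$ is empty for large $N$. By Lemma \ref{green}, \eqref{cons} holds at all times. Define
\[
\mathbf e=\mu\Phi(z),\qquad w=e^{a|v|^\ta/2},\qquad W(t)=\int w\,\mathbf e\,dx\,dv,\qquad W_\vho(t)=\int\lv^\vho w\,\mathbf e\,dx\,dv .
\]
Since $\mathbf e\lesssim\lv^2e^{-a|v|^\ta}$, we have, for every $R\ge1$,
\begin{equation}\label{interp}
H\lesssim W\lesssim1,\qquad W\lesssim R^{-\vho}W_\vho+e^{-aR^\ta/4}.
\end{equation}

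\subsection{A Povzner inequality for the entropy density}
\begin{lemma}\label{povz}
There is $R_1\ge1$ such that, if almost every point of $(s,t)\times\Om$ is $c_0$-populated, then
\[
W(t)+c\int_s^tW_\vho\,d\tau\le W(s)+C\int_s^t\Big\{\int_{\Om\times B_{R_1}}\mathbf e\,dx\,dv+\int_{\pa\Om}\al\Phi(J)\,dS\Big\}d\tau .
\]
\end{lemma}
\begin{proof}
Write $z'z'_*-zz_*=(z'z'_*-1)-(z_*-1)-z_*(z-1)$. By \eqref{young} and the convexity inequality $\Phi'(z)(z-1)\ge\Phi(z)$,
\[
(\pa_t+v\cdot\na_x)\mathbf e+(\nu_F-2\eta\nu_\mu)\mathbf e\le C_\eta\int B\mu\mu_*\{\Phi(z'z'_*)+\Phi(z_*)\}\,du\,d\si .
\]
At populated points $\nu_F\gtrsim\lv^\vho$. So we can fix $\eta$ with $\nu_F-2\eta\nu_\mu\gtrsim\lv^\vho$.

We multiply by $w$ and integrate in $v$. By \eqref{prod} and the symmetries of collisions, the right side is at most $C\int\Psi\,\mathbf e\,dv$, where
\[
\Psi(v)=\lv^\vho+\int B\,\{w(v')+w(u')\}\,e^{-a|u|^\ta}\,du\,d\si .
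\]
Since $\ta\le2$, both $w(v')$ and $w(u')$ are at most $w(v)w(u)$. Thus $\Psi\lesssim\lv^\vho w$. We claim that $\Psi=o(\lv^\vho w)$ as $|v|\to\infty$.

The region $|u|\ge|v|/2$ contributes $w(v)$ times a stretched exponentially small factor. In the region $|u|<|v|/2$ we have $|v-u|^\vho\lesssim\lv^\vho$, and
\[
|v'|\le|u|+|v-u|\cos\tfrac\vartheta2,\qquad|u'|\le|u|+|v-u|\sin\tfrac\vartheta2 .
\]
Hence $(w(v')+w(u'))/w(v)\to0$ for fixed $u$ and $\vartheta\in(0,\pi)$. The claim follows by dominated convergence. So the part $|v|>R_1$ of $C\int\Psi\,\mathbf e\,dv$ is absorbed by the left side when $R_1$ is large.

At the wall, convexity gives $\Phi(z(v))\le(1-\al)\Phi(z(R_xv))+\al\Phi(J)$ for incoming $v$. As $w$ is radial and $\int w\,d\pi_x<\infty$, the net inflow of $w\,\mathbf e$ is at most $C\al\Phi(J)$. Green's formula completes the proof.
\end{proof}

We next use the conservation laws to replace $\mu_p$ by $\mu$ in Proposition \ref{prop}.

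\begin{lemma}\label{fix}
For all $R_1\ge1$ and $\vps>0$ there are $\de\in(0,\de_0]$ and $C>0$ such that, if $\CD:=\CD(t-T_0,t+2)\le\de$, then
\[
\int_t^{t+2}\int_{\Om\times B_{R_1}}\mathbf e\,dx\,dv\,d\tau\le C\CD+\vps\int_t^{t+2}W_\vho\,d\tau .
\]
\end{lemma}
\begin{proof}
Let $R\ge\max\{R_0,R_1\}$, and let $p\in\CP_0$ be given by Proposition \ref{prop} with $T=2$. All integrals below include integration over $(t,t+2)\times\Om$. By \eqref{cons},
\[
\int_{B_R}(\mu_p-\mu)\,p\cdot\phi=\int_{B_R}(\mu_p-F)\,p\cdot\phi-\int_{|v|>R}(F-\mu)\,p\cdot\phi .
\]
The integrand on the left is nonnegative. Restricting it to $B_1$ shows that the left side is at least $c\min\{|p|^2,|p|\}$, with $c$ independent of $R$.

On the right we use $(a-b)^2\le2(a+b)k(a,b)$ and the Cauchy--Schwarz inequality. This gives
\[
\min\{|p|,1\}\le C_R\sqrt\CD+\vps_R\Big(\int_t^{t+2}W_\vho\,d\tau\Big)^{1/2},
\]
where
\[
\vps_R^2=C\int_{|v|>R}\lv^{4-\vho}e^{-a|v|^\ta}dv\to0\quad\text{as }R\to\infty .
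\]
As $W_\vho\lesssim1$, taking $R$ large and then $\de$ small gives $|p|\le1$. By \eqref{tri}, on $B_{R_1}$ we then have $\mathbf e\le C_{R_1}\{k(F,\mu_p)+|p|^2\}$, with a constant independent of $R$. The lemma follows if $R$ is large enough.
\end{proof}

\subsection{Stretched exponential decay and its optimality}
\begin{proof}[The proof of Theorem \ref{thm2}]
\emph{Step 1. The entropy becomes small in a uniform time.} By Lemma \ref{fix} and \eqref{interp}, for all $R\ge1$ and $\vps>0$,
\[
H(t+2)\le C_{R,\vps}\CD(t-T_0,t+2)+C\vps+Ce^{-aR^\ta/4},
\]
provided $\CD(t-T_0,t+2)$ is small enough. Among $n$ consecutive intervals of length $T_0+2$, one carries a dissipation at most $H_0/n$. So for each $\de>0$ there is $t_1$, independent of $F$, with $H(t_1-T_0)\le\de$.

\emph{Step 2. An integrated estimate.} Take $R_1$ from Lemma \ref{povz}. Let $\vps$ be small, and take $\de$ from Lemma \ref{fix} and $t_1$ from Step 1. For $t\ge t_1$ we have $\CD(t-T_0,t+2)\le\de$, so Lemmas \ref{pop} and \ref{fix} apply. Together with Lemma \ref{wall} for $\ka=1$, they give
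\[
\int_t^{t+1}\Big\{\int_{\Om\times B_{R_1}}\mathbf e+\int_{\pa\Om}\al\Phi(J)\Big\}d\tau\le C_\vps\CD(t-T_0,t+2)+C\vps\int_t^{t+2}W_\vho\,d\tau .
\]
We sum this over $t,t+1,\dots,t+n-1$ and insert it in Lemma \ref{povz}. The dissipation terms add up to at most $C_\vps H(t-T_0)$. For small $\vps$ the terms in $W_\vho$ are absorbed, except for a bounded contribution from $(t+n,t+n+1)$.

Hence $\int_t^\infty W_\vho<\infty$, and that contribution vanishes as $n\to\infty$. With $Y(t)=\sup_{s\ge t}W(s)$, we obtain
\begin{equation}\label{Y}
Y(t)+\int_t^\infty W_\vho\,d\tau\le C\{W(t)+W(t-T_0)\},\qquad t\ge t_1 .
\end{equation}

\emph{Step 3. The rate.} Let $\tau\ge T_0$ and $R\ge1$. We average \eqref{Y} over the starting times in $(t+T_0,t+T_0+\tau)$, and then use \eqref{interp} and \eqref{Y} again:
\[
Y(t+T_0+\tau)\le\frac C\tau\int_t^{t+T_0+\tau}W\,ds\le\frac{CR^{-\vho}}\tau\,Y(t-T_0)+Ce^{-aR^\ta/4}.
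\]
Choosing $\tau$ to be a large multiple of $R^{-\vho}$, we find
\[
Y(t+C_1R^{-\vho})\le\tfrac12Y(t)+Ce^{-aR^\ta/4},\qquad t\ge t_1 .
\]
Iteration gives $Y(t)\lesssim e^{-ctR^\vho}+e^{-aR^\ta/4}$. For $t\ge1$, the choice $R=t^{1/(\ta-\vho)}$ proves \eqref{stretch}.

\emph{Step 4. The lower bound.} Consider the trajectories on which all $\al(x_i)$ vanish and whose speed lies in $(M,M+1)$, where
\[
M=K(1+t)^{1/(\ta-\vho)} .
\]
They form a set of measure at least $c$. Since $Q^+\ge0$ and $\nu_F\lesssim\lv^\vho$, along them
\[
F(t)\ge a_0\exp\{-a_1|v|^\ta-CM^\vho t\}\ge a_0\exp\{-(a_1+CK^{\vho-\ta})|v|^\ta\}.
\]
Under the assumption on $a_1$, the right side exceeds $2\mu$ if $K$ is a large constant. At these points $k(F,\mu)\gtrsim F\gtrsim e^{-CM^\ta}$. The billiard flow preserves measure, so $H(t)\ge e^{-C'(1+t^{\rho_0})}$. This completes the proof.
\end{proof}

\end{document}
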